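\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bi}{\mathbf i}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Electrical varieties and Laurent phenomenon algebras in all Kac--Moody types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Electrical varieties are expected to deform the cluster structure of the Lusztig varieties. We construct this deformation for every symmetrizable Kac--Moody group and every element of its Weyl group. The coordinate ring of the electrical variety is an upper Laurent phenomenon algebra whose exchange polynomials are sums of conductances, and the seeds of all reduced words are mutation equivalent. We also prove the Chamber Ansatz, the cell decomposition of the electrically nonnegative monoid and a positivity test in all types. In finite type the construction gives a Laurent phenomenon structure on the model spaces of the group.
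\end{abstract}

\section{Introduction}

Let $G$ be a semisimple or Kac--Moody group and $w$ an element of its Weyl group. The Lusztig variety $\mathfrak L_w=N^-\cap BwB$ is one of the examples from which cluster algebras were extracted. By \cite{Lu,BFZ1,BZ,BFZ2,GLS1,GY} it has the following properties:
\begin{itemize}
\item each reduced word of $w$ gives a toric chart, the transition maps are subtraction-free, and the positive points form a cell of a monoid;
\item the Chamber Ansatz expresses the coordinates of a chart as Laurent monomials in generalized minors;
\item these minors form a seed, and the coordinate ring is its upper cluster algebra;
\item for the longest element, the same minors give a cluster structure on the base affine space.
\end{itemize}

Electrical networks give a second family of charts, glued by the star-triangle transformation
\begin{equation}\label{star}
u_i(t_1)u_j(t_2)u_i(t_3)=u_j\Big(\frac{t_2t_3}{\pi}\Big)u_i(\pi)u_j\Big(\frac{t_1t_2}{\pi}\Big),\qquad \pi=t_1+t_3+\tau t_1t_2t_3 .
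\end{equation}
Lusztig's relation is the case $\tau=0$. Lam and Pylyavskyy \cite{LP1} built electrical Lie groups from \eqref{star} and proposed a version for every Dynkin diagram. In \cite{LP2} they introduced Laurent phenomenon (LP) algebras, and announced that these govern electrical groups as cluster algebras govern Bruhat cells. To our knowledge the announced paper has not appeared. Gorbounov and Talalaev \cite{GT} realized \eqref{star} in a vertex model. They suggested that electrical varieties carry a non-trivial deformation of the cluster structure, and left open the meaning of the chamber variables and the positivity properties of their partition function.

The known structures of this kind concern type $A$. The chamber variables there obey the cube recurrence \cite{HS,GK,KW}, and they are recovered from the response matrix in \cite{KW,Ge}. LP and cluster structures made of circular minors are studied in \cite{ALT,BGK}. In other types, the Lie algebras were described by Su \cite{Su} and by Berenstein, Gainutdinov and Gorbounov \cite{BGG}. In finite type Zhou \cite{Zh} identified them with the Lie algebras of model spherical subgroups.

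We establish the electrical form of the whole list, for every symmetrizable generalized Cartan matrix.
\begin{itemize}
\item The chamber variables are matrix coefficients of invariant functionals on the fundamental representations. They satisfy the Chamber Ansatz (Theorem \ref{ansatz}).
\item For every word $(i_1,\dots,i_\ell)$ they form an LP seed. Up to a monomial, its exchange polynomials are the \emph{Kirchhoff sums}
\[
\frac1{t_k}+\frac1{t_{k^+}}+\sum_{k<m<k^+}\tau_{i_ki_m}t_m ,
\]
where $k^+$ is the next occurrence of the letter $i_k$. The upper LP algebra is a polynomial ring. For a reduced word, inverting the frozen variables gives the coordinate ring of the electrical variety (Theorem \ref{main}). This is the main result.
\item The seeds of all reduced words of $w$ are mutation equivalent, also across double and triple bonds (Theorem \ref{equiv}).
\item The nonnegative monoid is a union of cells whose closures follow the Bruhat order. Membership in the cell of $w$ is tested by $\ell(w)$ minors (Theorem \ref{pos}).
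\item In finite type the model space $E\backslash G$ of the electrical group $E$ has an upper LP algebra as its coordinate ring (Theorem \ref{model}).
\end{itemize}

Several ideas are borrowed. We parametrize chains of flags as in \cite{SW} and use a triangular system of prime elements as in \cite{GY}. One inclusion in Proposition \ref{crit} is the codimension-two argument of \cite{BFZ2,FP}, and the folding argument is Lusztig's. Analogues of generalized minors on spherical spaces are studied in \cite{Fr}. Two further steps are needed here. The first is a computation of the exchange relation from one singular vector in a tensor product. The second is a criterion, based on a volume form, that controls all LP mutations of a seed at once.

Sections 2 and 3 define the varieties and their charts, and Section 4 proves the main theorem. Section 5 treats changes of the word and positivity. Section 6 is about the longest element.

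\section{The definition of the electrical variety}

\subsection{The electrical group}
Let $(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix. Let $\mathfrak g$ be the complex Kac--Moody algebra generated by $e_i,f_i,h_i$, with $[h_i,e_j]=a_{ij}e_j$. For a dominant weight $\lambda$, let $V(\lambda)$ be the irreducible module with highest vector $v_\lambda$. Write $V_i$ and $v_i$ when $\lambda=\omega_i$.

Let $G$ be the simply connected Kac--Moody group, realized as the group of automorphisms of $\bigoplus_iV_i$ generated by all $\exp(te_i)$ and $\exp(tf_i)$. We use the standard $B=TN$, $W$ and $\varphi_i:SL_2\to G$; see \cite{Ku}. Put
\[
p_i(z)=\varphi_i\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad \dot s_i=p_i(0).
\]
Then $Bs_iB=\bigsqcup_zp_i(z)B$ and $Np_i(z)\subset\bigcup_{z'}p_i(z')N$. For a reduced word $(i_1,\dots,i_\ell)$ of $w$ put $w_k=s_{i_1}\cdots s_{i_k}$. The equation
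\begin{equation}\label{schubert}
p_{i_1}(z_1)\cdots p_{i_\ell}(z_\ell)=n\dot w
\end{equation}
identifies $\C^\ell$ with $N_w=N\cap\dot wN^-\dot w^{-1}\cong BwB/B$. The product of the first $k$ factors lies in $n\dot w_kN$.

Fix $c\in\C^I$ and define
\[
u_i=\exp(c_i\ad e_i)f_i=f_i+c_ih_i-c_i^2e_i,\qquad u_i(t)=\exp(tu_i).
\]
The \emph{electrical group} $E\subset G$ is generated by the $u_i(t)$. By \cite[Theorem 1.2]{BGG}, for $i\ne j$,
\begin{equation}\label{serre}
(\ad u_i)^{1-a_{ij}}u_j=-2\tau_{ij}u_i,\qquad
\tau_{ij}=\begin{cases}a_{ji}c_ic_j&\text{if }a_{ij}=-1,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $c=0$ these are the Serre relations. If all $c_i=\sqrt{-1}$, then all $\tau_{ij}\ge0$. A Dynkin diagram of finite type is a tree, so there we can also choose $c$ with $\tau_{ij}=1$ whenever $a_{ij}=-1$. This gives the relations of \cite{LP1}.

\subsection{The electrical minors}

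\begin{lemma}\label{univ}
Let $U_i$, $i\in I$, be operators on a vector space $Y$ satisfying \eqref{serre}. Let $y\in Y$ satisfy $U_i^{\lambda(h_i)+1}y=0$ for all $i$. Then there is a unique linear map $V(\lambda)\to Y$ sending $v_\lambda$ to $y$ and intertwining each $u_i$ with $U_i$.
\end{lemma}
\begin{proof}
Filter $V(\lambda)$ by the height of $\lambda-\mu$, where $\mu$ is the weight. The leading term of $u_i$ is $f_i$. Hence the map $P\mapsto P(u)v_\lambda$ from the free associative algebra to $V(\lambda)$ is onto, which gives uniqueness.

By \cite[Theorem 9.11 and Corollary 10.4]{Ka}, the kernel of $P\mapsto P(f)v_\lambda$ is spanned by the two-sided multiples of the Serre relations and the left multiples of the powers $f_i^{\lambda(h_i)+1}$. Each such element is the leading term of the corresponding electrical expression. That expression annihilates $y$. It also annihilates $v_\lambda$, because $u_i^mv_\lambda=\exp(c_ie_i)f_i^mv_\lambda$. Induction on the degree now shows that $P(u)v_\lambda=0$ implies $P(U)y=0$.
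\end{proof}

Taking $Y=\C$ and $U_i=0$, we get a unique $E$-invariant functional $\xi_\lambda$ on $V(\lambda)$ with $\xi_\lambda(v_\lambda)=1$. In finite type this is also proved in \cite[Theorem D]{Zh}. By uniqueness, on the weight space $\lambda-\sum m_i\alpha_i$ it equals $\prod c_i^{m_i}$ times the functional for $c=(1,\dots,1)$. In particular $\xi_\lambda$ is polynomial in $c$, and at $c=0$ it is the coefficient of $v_\lambda$. Write $\xi_i=\xi_{\omega_i}$.

\begin{definition}
The \emph{electrical minors} are the functions on $G$
\[
M_i(g)=\xi_i(gv_i),\qquad M_{v\omega_i}(g)=M_i(g\dot v)\quad(v\in W).
\]
The \emph{electrical variety} of $w$ is the smooth affine variety
\[
\mathfrak T_w=\{n\in N_w:\ M_{w\omega_i}(n)\ne0\text{ for all }i\}.
\]
\end{definition}

We have $M_i(\varepsilon ghn)=M_i(g)h^{\omega_i}$ for $\varepsilon\in E$, $h\in T$ and $n\in N$. Embedding $V(\lambda)$ in a tensor product of the $V_i$ and using uniqueness, we get
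\begin{equation}\label{cartan}
\xi_\lambda(gv_\lambda)=\prod_iM_i(g)^{\lambda(h_i)} .
\end{equation}

\begin{example}
Let $G=SL_n$ and all $c_i=-1$. Then $u_i(r)$ is the operator $\check\phi_{i\,i+1}(r)$ of \cite{GT}, and their partition function $\check M_B$ is a product of the $u_i(r)$. Here $\xi_1=(1,\dots,1)$, and $\xi_2$ is the invariant skew form $\Omega$ of \cite{GT}, with entries $1$ above the diagonal. By uniqueness, $\xi_{2k}=\Omega^k/k!$ and $\xi_{2k+1}=\xi_1\wedge\Omega^k/k!$. So the minors are the principal Pfaffians of $g^T\Omega g$, bordered by the column sums of $g$ when the size is odd. Compare \cite{HS}.
\end{example}

\section{The Chamber Ansatz and the Kirchhoff sums}

\subsection{The toric charts}
Fix a word $\bi=(i_1,\dots,i_\ell)$, not necessarily reduced. Call $k$ \emph{mutable} if the letter $i_k$ occurs again, and let $k^+$ be its next position. Otherwise call $k$ \emph{frozen}. For $g_0\in G$ and $z\in\C^\ell$ put
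\[
g_k=g_{k-1}p_{i_k}(z_k),\qquad X_j(k)=M_j(g_k),\qquad x_k=X_{i_k}(k),\qquad x_{k^-}=X_{i_k}(k-1).
\]
We take $g_0=1$ unless stated otherwise.

The subgroup $\varphi_i(SL_2)$ fixes $v_j$ for $j\ne i$. Hence $X_j(k)=x_m$ for the last $m\le k$ with $i_m=j$, and $X_j(k)=M_j(g_0)$ if there is no such $m$. Put $\Phi_i(g)=\xi_i(gf_iv_i)$. Since $p_i(z)v_i=zv_i+f_iv_i$, we have
\begin{equation}\label{tri}
x_k=z_kx_{k^-}+\Phi_{i_k}(g_{k-1}).
\end{equation}
Define
\begin{equation}\label{t}
t_k=\frac{\prod_{j\ne i_k}X_j(k)^{-a_{ji_k}}}{x_{k^-}\,x_k},\qquad u_\bi(t)=u_{i_1}(t_1)\cdots u_{i_\ell}(t_\ell).
\end{equation}
By triangularity, the $t_k$ form a basis of the group of Laurent monomials in the $x_k$.

\begin{lemma}\label{step}
For any $g_0$, if $g_{k-1}\in\varepsilon B$ with $\varepsilon\in E$ and $x_k\ne0$, then $g_k\in\varepsilon u_{i_k}(t_k)B$.
\end{lemma}
\begin{proof}
Let $i=i_k$ and $g_{k-1}=\varepsilon b$ with $b\in hN$, $h\in T$. Then $h^{\omega_j}=X_j(k-1)$. We have
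\[
bp_i(z_k)v_i=\mu v_i+h^{\omega_i-\alpha_i}u_iv_i
\]
for some $\mu$, and applying $\xi_i$ gives $\mu=x_k$. On $T$ we have $\alpha_i=\sum_ja_{ji}\omega_j$, so the right side is $x_ku_i(t_k)v_i$. Thus $u_i(-t_k)bp_i(z_k)$ lies in $B\cup Bs_iB$ and preserves the line $\C v_i$. It therefore lies in $B$.
\end{proof}

\begin{theorem}\label{ansatz}
\begin{enumerate}
\item The $z_k$ are polynomials in $x_1,\dots,x_\ell$ and the inverses of the mutable variables. Where all $x_k\ne0$, we have $g_\ell\in u_\bi(t)B$.
\item $E\cap B=\{1\}$.
\item The rule $\varepsilon B=n\dot wB$ defines an injection $E\cap BwB\to\mathfrak T_w$, $\varepsilon\mapsto n$. For a reduced word $\bi$ of $w$, the map $t\mapsto u_\bi(t)\mapsto n$ is an open embedding of $(\C^*)^\ell$. Its inverse is \eqref{t} with $x_k=M_{w_k\omega_{i_k}}(n)$.
\item In finite type, $EB=\{g:M_i(g)\ne0\text{ for all }i\}$. Hence the injection in (3) is a bijection.
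\end{enumerate}
\end{theorem}
\begin{proof}
(1) Solve \eqref{tri} for $z_1,z_2,\dots$ in turn, noting that $x_{k^-}$ is $1$ or a mutable variable. Then apply Lemma \ref{step}.

(2) Let $n\in E\cap B$. All $M_i(n)=1$, so $n\in N$. For any word and any $z$, there is $z'$ with $ng_k(z)\in g_k(z')N$ for all $k$. Since $n\in E$, we get $x_k(z')=x_k(z)$. By (1), $z'=z$ for generic $z$. So $n$ fixes $g_\ell(z)v_i$ for generic $z$, and hence for all $z$. By the Bruhat decomposition these vectors span $V_i$ as the word varies. Thus $n=1$.

(3) This follows from (1), (2) and \eqref{schubert}.

(4) The minors $M_i$ do not vanish on $EB$. Conversely, suppose all $M_i(g_0)\ne0$, and take a reduced word of $w_0$. By \eqref{tri}, all $x_k\ne0$ for generic $z$. The corresponding points $g_\ell B$ fill a dense open subset of $G/B$. By (1), the orbit $EB/B$ also contains such a subset, so $g_\ell\in EB$ for one of these $z$. Since $g_{k-1}\in g_kp_{i_k}(z')B$ for some $z'$, we can apply Lemma \ref{step} backwards along the word. This gives $g_0\in EB$.
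\end{proof}

\subsection{The Kirchhoff sums}
For a mutable index $k$ define
\begin{equation}\label{K}
K_k=\frac1{t_k}+\frac1{t_{k^+}}+\sum_{k<m<k^+}\tau_{i_ki_m}t_m .
\end{equation}
In type $A$ with $\tau=1$, the word describes a planar network \cite{LP1}. Then $K_k$ is the sum of the conductances at an interior vertex, or of the resistances around a face.

By \eqref{t} and \eqref{serre}, every nonzero term of $K_k$ has degree exactly one in $x_k$. So $K_k/x_k$ is a Laurent polynomial in the other variables.

\begin{proposition}\label{kirch}
Let $g_0$ be arbitrary, $k$ mutable and $i=i_k$. Suppose that $x_k=0$, and that $X_j(m)\ne0$ for all $j\ne i$ and $k\le m<k^+$. Then the Laurent polynomial $K_k/x_k$ takes the value $0$.
\end{proposition}
\begin{proof}
Let $j\ne i$ with $s=-a_{ji}>0$. The vector
\[
y=f_jf_iv_i\otimes v_j+a_{ji}\,f_iv_i\otimes f_jv_j+\frac{a_{ji}}{a_{ij}}\,v_i\otimes f_if_jv_j\in V_i\otimes V_j
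\]
is annihilated by every $e_l$. It generates a copy of $V(\lambda)$ with $\lambda=\omega_i+\omega_j-\alpha_i-\alpha_j$. Here
\[
\lambda(h_i)=-1-a_{ij},\qquad \lambda(h_j)=s-1,\qquad \lambda(h_l)=-a_{li}-a_{lj}\quad(l\ne i,j).
\]
The equations $\xi_i(u_iv_i)=\xi_i(u_jf_iv_i)=0$ give $\xi_i(f_iv_i)=-c_i$ and $\xi_i(f_jf_iv_i)=-a_{ji}c_ic_j$. The same holds with $i$ and $j$ exchanged. Hence $(\xi_i\otimes\xi_j)(y)=-a_{ji}c_ic_j$.

The functional $\xi_i\otimes\xi_j$ is $E$-invariant. By uniqueness and \eqref{cartan},
\[
(\xi_i\otimes\xi_j)(gy)=-a_{ji}c_ic_j\prod_lM_l(g)^{\lambda(h_l)} .
\]
If $M_i(g)=0$, the right side vanishes unless $a_{ij}=-1$. So on the set $\{M_i=0\}$ we have
\begin{equation}\label{plu}
M_j(g)\,\xi_i(gf_jf_iv_i)-s\,\Phi_i(g)\Phi_j(g)=-\tau_{ij}M_j(g)^{s-1}Q,
\end{equation}
where $Q=\prod_{l\ne i,j}M_l(g)^{-a_{li}-a_{lj}}$.

Suppose $M_i(g)=0$ and $M_j(g)\ne0$. Put $g(z)=gp_j(z)$ and $\rho(z)=\Phi_i(g(z))/M_j(g(z))^s$. The minors $M_l$ with $l\ne j$ are constant along $g(z)$. Since $p_j'(z)=-p_j(z)f_j$, equation \eqref{plu} gives
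\[
\rho'(z)=\tau_{ij}Q/M_j(g(z))^2 .
\]
The function $M_j(g(z))$ is linear in $z$ with slope $M_j(g)$. Also $f_iv_i$ is a highest vector of weight $s$ for $\varphi_j(SL_2)$, so $\rho(\infty)=\Phi_i(g)/M_j(g)^s$. Integrating, we find
\[
\rho(z)=\rho(\infty)-\frac{\tau_{ij}Q}{M_j(g)M_j(g(z))}.
\]

Put $\Psi=\Phi_i\prod_{l\ne i}M_l^{a_{li}}$. The last formula says that, for $k<m<k^+$,
\[
\Psi(g_m)=\Psi(g_{m-1})-\tau_{ii_m}\,(t_m/x_k).
\]
This also holds when $a_{ii_m}=0$, because $p_{i_m}(z)$ then fixes $f_iv_i$. At the first end, $p_i(z)f_iv_i=-v_i$ gives $\Psi(g_k)=-1/(x_kt_k)$. At the other end, \eqref{tri} with $x_k=0$ gives $\Psi(g_{k^+-1})=1/(x_kt_{k^+})$. In these expressions $x_k$ is cancelled before evaluation. Summing over $m$ proves the claim.
\end{proof}

\section{Electrical varieties and Laurent phenomenon algebras}

\subsection{Seeds}
We recall what we need from \cite{LP2}. Let $x_1,\dots,x_d$ be algebraically independent, divided into mutable and frozen variables. Let $S$ be the polynomial ring over $\C$ in the frozen ones.

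An \emph{LP seed} assigns to each mutable $k$ an irreducible polynomial $F_k\in\C[x_j:j\ne k]$ that is not divisible by a mutable variable. Let $L_k$ be the Laurent ring over $S$ in the mutable variables other than $x_k$. One divides $F_k$ by a monomial in these variables to obtain $\hat F_k$. The monomial is fixed by the following condition: for each mutable $j\ne k$, the substitution $x_j=F_j/y$ turns $\hat F_k$ into an element of $L_j[y^{\pm1}]$ not divisible by $F_j$.

\emph{Mutation} at $k$ produces a new LP seed, in which $x_k$ is replaced by $x_k'=\hat F_k/x_k$. We will not need the rule for the new exchange polynomials. Variables and polynomials are taken up to nonzero scalars.

The \emph{upper LP algebra} $\mathcal U$ is the intersection, over all seeds obtained by mutation, of the Laurent rings over $S$ in the mutable variables. The Laurent phenomenon \cite[Theorem 5.1]{LP2} states that every cluster variable lies in $\mathcal U$.

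\subsection{A criterion}
Let $R$ be a finitely generated factorial $\C$-algebra with units $\C^*$ and fraction field $\C(x_1,\dots,x_d)$.

\begin{definition}
An LP seed is \emph{adapted} to $R$ if the following hold.
\begin{enumerate}
\item[(a)] The $x_k$ are pairwise non-proportional irreducible elements of $R$.
\item[(b)] $R$ lies in the Laurent ring over $S$ in the mutable variables.
\item[(c)] The form $\bigwedge_{\rm mutable}d\log x_k\wedge\bigwedge_{\rm frozen}dx_k$ has no zeros or poles in codimension one on $\Spec R$.
\item[(d)] $x_k$ divides $F_k$ in $R$, for each mutable $k$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{crit}
If a seed is adapted to $R$, then so are all its mutations, and $\mathcal U=R$. Moreover, for each mutable $k$:
\begin{enumerate}
\item the localization $R_k$ of $R$ at the other mutable variables is $L_k[x_k,F_k/x_k]$;
\item $F_k$ generates the ideal $x_kR\cap\C[x_j:j\ne k]$, so an adapted seed is determined by its variables;
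\item if $\tilde x\in R$ is irreducible and $x_k\tilde x\in\C[x_j^{\pm1}:j\ne k]$, then $\tilde x$ is proportional to $x_k'$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $y=F_k/x_k\in R$. Let $D\subset\Spec R$ be the prime divisor $x_k=0$, and let $\pi=(x_1,\dots,x_d)$.

By (a) and (c), the Jacobian of $\pi$ vanishes to order exactly one along $D$. So $d\pi$ has corank one at a general point of $D$, and $\dim\pi(D)\ge d-2$. By (d), $\pi(D)$ lies in the irreducible variety $x_k=F_k=0$, which has dimension $d-2$. It is therefore dense there. This proves (2).

It also shows that some $\partial F_k/\partial x_j$ does not vanish identically on $D$. From $dF_k=x_k\,dy+y\,dx_k$ we get
\[
\frac{\partial F_k}{\partial x_j}\,dx_1\wedge\dots\wedge dx_d=\pm\,x_k\,dx_k\wedge dy\wedge\bigwedge_{m\ne j,k}dx_m .
\]
Compare the orders of vanishing along $D$. It follows that $y$ and the $x_m$ with $m\ne j,k$ are algebraically independent on $D$. The ring $L_k[x_k,y]/(x_k)=(L_k/F_k)[y]$ is a domain of dimension $d-1$, so its map to $R_k/(x_k)$ is injective. By (b), every element of $R_k$ has the form $P/x_k^r$ with $P\in L_k[x_k,y]$. Injectivity lets us reduce $r$ to $0$. This proves (1).

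Consequently $x_k$ does not divide $y$, and $R_k[y^{-1}]=L_k[y^{\pm1}]$. The $x_k$-adic valuation $\nu_k$ of $R$ is thus the $F_k$-adic valuation of $L_k[y^{\pm1}]$. The definition of $\hat F_k$ now says that $\nu_j(\hat F_k)=0$ for all mutable $j\ne k$. Hence $\nu_j(x_k')=0$ for all mutable $j$, including $j=k$.

So $x_k'\in R$. It is irreducible in $R$, because it is irreducible after the mutable variables are inverted. It is not proportional to a frozen variable, since by (a) and (d) $F_k$ is not. Thus the mutated seed satisfies (a). It satisfies (b) because $R\subset L_k[y^{\pm1}]$. It satisfies (c) because the form only changes sign.

An element of $\mathcal U$ lies in the initial Laurent ring and in each $L_k[y^{\pm1}]$. So all $\nu_k$ are nonnegative on it, and it lies in $R$. By the Laurent phenomenon, all cluster variables therefore lie in $R$. The exchange relations of the mutated seed, together with (a), now give (d) for that seed. By induction all seeds are adapted, and (b) gives $R\subset\mathcal U$.

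For (3), choose a monomial $\mu$ in the $x_j$, $j\ne k$, such that $x_k\tilde x\mu$ is a polynomial in these variables. By (2) this polynomial is divisible by $F_k$. So the prime $x_k'$ divides $\tilde x\mu$, and hence it divides $\tilde x$.
\end{proof}

\subsection{The main theorem}
Let $F_k$ be the product of $K_k$ with the unique Laurent monomial that makes it a polynomial in $x_1,\dots,x_\ell$ divisible by none of them. Let $\Sigma(\bi)$ consist of the variables $x_k$ and the polynomials $F_k$.

\begin{theorem}\label{main}
For every symmetrizable generalized Cartan matrix, every $c\in\C^I$ and every word $\bi$, the collection $\Sigma(\bi)$ is an LP seed adapted to $\C[z_1,\dots,z_\ell]$. Its upper LP algebra is this polynomial ring.

If $\bi$ is a reduced word of $w$, the variables are the minors $M_{w_k\omega_{i_k}}$ and the upper LP algebra is $\C[N_w]$. Inverting the frozen variables gives $\C[\mathfrak T_w]$.
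\end{theorem}
\begin{proof}
The polynomial $F_k$ does not involve $x_k$. The sum $K_k$ is a linear form, with at least two terms, in elements of a basis of the group of Laurent monomials. It is therefore irreducible in the Laurent ring, and $F_k$ is an irreducible polynomial. So $\Sigma(\bi)$ is an LP seed.

Condition (b) is Theorem \ref{ansatz}(1). By \eqref{tri}, the Jacobian $\det(\partial x/\partial z)$ equals $\prod_kx_{k^-}$, which is the product of the mutable variables. So the form in (c) is $\pm dz_1\wedge\dots\wedge dz_\ell$.

We prove (a) by induction on $k$. The polynomial $x_k$ has degree one in $z_k$ and does not involve later coordinates, so the $x_k$ are pairwise non-proportional. If $i_k$ has not occurred before, then $x_k$ is monic in $z_k$, hence irreducible. Otherwise $k=m^+$ for some $m$. By \eqref{tri} we must show that the irreducible polynomial $x_m$ does not divide $\Phi_{i_k}(g_{k-1})$.

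In the word $(i_1,\dots,i_{k-1})$ the index $m$ is frozen. By Theorem \ref{ansatz}(1), there are points where $x_m=0$ and the other variables of this word take arbitrary nonzero values. At such a point $\Phi_{i_k}(g_{k-1})=x_k$. By Proposition \ref{kirch}, this equals a monomial times $-(K_m-1/t_k)/x_m$, which is a nonzero Laurent polynomial in those values. This proves (a).

By Proposition \ref{kirch} and (a), $F_k$ vanishes on a dense subset of the prime divisor $x_k=0$. This is (d). Now apply Proposition \ref{crit}. The statements about reduced words follow from \eqref{schubert}.
\end{proof}

The variables of $\Sigma(\bi)$ are polynomial in $c$. At $c=0$ they are the flag minors of \cite{BFZ2,GLS1}, and $1/t_k+1/t_{k^+}$ is a monomial times the usual exchange binomial.

\begin{example}
For the word $(1,2,1)$ in type $A_2$ we have $x_1x_1'=x_2+x_3+\tau$. The variety $\mathfrak T_{w_0}$ is the part of this hypersurface where $x_2x_3\ne0$. Its Euler characteristic is $0$ for $\tau=0$ and $-1$ otherwise, so the deformation is non-trivial.

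For the word $(0,1,2,3,0)$ in type $D_4$, with central node $0$ and equal parameters on the edges,
\[
F_1=x_5+x_2x_3x_4+\tau(x_2x_3+x_2x_4+x_3x_4).
\]
\end{example}

\section{The star-triangle transformation in all types}

\subsection{Braid relations and positivity}

\begin{proposition}\label{braid}
Suppose $s_is_j$ has finite order $m\ge2$. There is a birational map $t\mapsto t'$ such that
\[
u_i(t_1)u_j(t_2)u_i(t_3)\cdots=u_j(t_1')u_i(t_2')u_j(t_3')\cdots,
\]
with $m$ factors on each side. The map and its inverse are subtraction-free in the coordinates and in $\tau_{ij},\tau_{ji}$. They are defined at all positive points if $\tau_{ij},\tau_{ji}\ge0$.
\end{proposition}
\begin{proof}
The cases $m\le4$ are in \cite{LP1}; we argue uniformly. It suffices to work in the simply connected group of rank two. For $m=2$ the factors commute. For $m=3$, the $3\times3$ matrices satisfy $u_i^2=0$ and $u_iu_ju_i=\tau u_i$, and likewise with $i,j$ exchanged. Expanding both sides gives \eqref{star}.

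For $m=4,6$, let $a_{ij}=-1$ and $a_{ji}=-s$. Our group is the fixed subgroup of a diagram automorphism of a group of type $A_3$ or $D_4$. The automorphism fixes the central node $i$ and permutes the leaves $j_1,\dots,j_s$ cyclically. Put $c_{j_r}=c_j$. Then $u_j(t)=\prod_ru_{j_r}(t)$, and each edge has parameter $\tau_{ij}/s$.

Both words unfold to reduced words of the longest element. These are related by moves with $m\le3$, so one product can be rewritten as the other by subtraction-free formulas. No intermediate parameter vanishes identically, since its leading term for small $t$ is its value at $\tau=0$. The product is fixed by the automorphism, and the factorization is unique by Theorem \ref{ansatz}(3). Hence the new parameters agree within each block $j_1,\dots,j_s$.
\end{proof}

In particular the toric charts of $\mathfrak T_w$ are glued by these maps. This is how electrical varieties are defined in \cite{GT}.

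Give $G$ the weakest topology in which all functions $g\mapsto\eta(gv)$, with $v\in V_i$ and $\eta\in V_i^*$, are continuous.

\begin{theorem}\label{pos}
Suppose all $\tau_{ij}\ge0$. Let $E_{\ge0}$ be the monoid generated by the $u_i(t)$ with $t\ge0$. Put $E^w_{>0}=E_{\ge0}\cap BwB$, and let $\bi$ be any reduced word of $w$.
\begin{enumerate}
\item The map $u_\bi:\R_{>0}^\ell\to E^w_{>0}$ is a homeomorphism.
\item The closure of $E^w_{>0}$ is $\bigsqcup_{v\le w}E^v_{>0}$.
\item Let $\varepsilon\in E$ and $\varepsilon B=n\dot wB$ with $n\in N_w$. Then $\varepsilon\in E_{\ge0}$ if and only if $M_{w_k\omega_{i_k}}(n)>0$ for $k=1,\dots,\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Tits' theorem, braid moves connect any two reduced words of $w$. They also bring a non-reduced word to one with two equal adjacent letters. Use Proposition \ref{braid} and $u_i(t)u_i(t')=u_i(t+t')$. It follows that every element of $E_{\ge0}$ is $u_{\bi'}(t)$ with $\bi'$ reduced and $t>0$, and that we may choose $\bi'$ freely among the reduced words of its Weyl group element. Together with Theorem \ref{ansatz}, this gives (3) and the bijectivity in (1). By the subword property,
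\[
u_\bi(\R_{\ge0}^\ell)=\bigsqcup_{v\le w}E^v_{>0},
\]
and only $\R_{>0}^\ell$ maps to $E^w_{>0}$.

To finish (1) and (2), it suffices to show that $t\in\R_{\ge0}^\ell$ is eventually bounded whenever $u_\bi(t)$ converges. Fix $i\in I$ and put $\mu_{lj}=\max(\tau_{lj},\tau_{jl})^{1/2}$. On a space with basis $y$ and $y_l$ ($l\in I$), define
\[
U_ly=\delta_{li}y_i,\qquad U_ly_j=\mu_{lj}y_l .
\]
Then $U_l^2=0$ and $U_lU_jU_l=\mu_{lj}^2U_l$, while $U_lU_j=0$ if $a_{lj}=0$. So \eqref{serre} holds. Lemma \ref{univ} gives an intertwining map from $V_i$ that sends $v_i$ to $y$. The coefficient of $y_i$ in the image of $u_\bi(t)v_i$ is a continuous function of $u_\bi(t)$. All matrix entries of the $U_l$ are nonnegative, so this coefficient is at least $\sum_{k:\,i_k=i}t_k$.
\end{proof}

\subsection{Independence of the reduced word}

\begin{theorem}\label{equiv}
For every $c$, the seeds $\Sigma(\bi)$ of all reduced words of $w$ are mutation equivalent.
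\end{theorem}
\begin{proof}
It suffices to treat one braid move, of length $m$. All our seeds are adapted to $R=\C[N_w]$, so by Proposition \ref{crit}(2) we need only match their variables. For $m=2$ the variables are the same.

Let $m=3$, and let $v$ be the product of the letters before the move. Exactly one variable changes. Substitute \eqref{t} for both words into the formula $t_1'=t_2t_3/\pi$ of \eqref{star}. This gives
\[
M_{vs_i\omega_i}M_{vs_j\omega_j}=M_{v\omega_i}M_{vs_is_j\omega_j}+M_{v\omega_j}M_{vs_js_i\omega_i}+\tau_{ij}\prod_{l\ne i,j}M_{v\omega_l}^{-a_{li}-a_{lj}} .
\]
By Proposition \ref{crit}(3), the move is a mutation. In type $A$ with $\tau=1$, this is the four-term relation of \cite{KW,GT}.

Now let $m=4$ or $6$, with $a_{ij}=-1$, $a_{ji}=-s$ and $\tau=\tau_{ij}$. In Steps 1--3 we assume $I=\{i,j\}$ and $w=w_0$. We use three facts about the ordinary cluster algebra $\C[N]$:
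\begin{itemize}
\item the seeds of the two reduced words are mutation equivalent \cite{FG,SW};
\item the cluster variables are irreducible in $\C[N]$ \cite{GY,GLS2};
\item the seeds containing a given cluster variable form a connected subgraph of the exchange graph \cite{CL}.
\end{itemize}

\emph{Step 1: a normal form.} Let $\xi^0\in V_j^*$ be the coefficient of $v_j$. For $s=2$, its $G$-orbit consists of all nonzero vectors of the $4$-dimensional module. For $s=3$, it consists of the nonzero isotropic vectors of the $7$-dimensional module.

In the second case $\xi_j$ is isotropic. Otherwise its stabilizer would be $SL_3$, whose nonzero nilpotent elements have Jordan type $(2,2,1,1,1)$ or $(3,3,1)$ on $V_j$. But $u_j$ annihilates $\xi_j$ and has type $(3,2,2)$. So in both cases $\xi_j$ lies in the orbit of $\xi^0$. Since $\xi_j(v_j)=1$, we have $\xi_j=\xi^0\circ n_0$ with $n_0\in N$.

For $l=i,j$, the element $\Ad(n_0)u_l$ is nilpotent and lies in $f_l+\mathfrak b$. It also lies in the annihilator $\mathfrak n^-+\C h_i+\C e_i$ of $\xi^0$. After multiplying $n_0$ on the left by some $\exp(ae_i)$, we therefore have
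\[
\Ad(n_0)u_i=f_i,\qquad \Ad(n_0)u_j=f_j+\tau e_i .
\]
The coefficient of $e_i$ is determined by \eqref{serre}. From now on, ordinary generalized minors are evaluated at $n_0n$. The variables $x_k$ with $i_k=j$ are then ordinary flag minors.

\emph{Step 2: mutation along the letter $i$.} Take either word, and let $k_1<\dots<k_r$ be the positions of $i$. Let $D_p$ be the coefficient of $f_iv_i$ in $n_0n\dot w_{k_p}v_i$, which is an ordinary minor. By Lemma \ref{step} and Step 1, $D_p/x_{k_p}$ is the lower left entry of the product of the first $k_p$ factors of $u_\bi(t)$, under the substitution
\[
u_i(t)\mapsto\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad u_j(t)\mapsto\begin{pmatrix}1&\tau t\\0&1\end{pmatrix}.
\]
Put $x_0=1$. For $k=k_p$ with $p<r$ we have $t_{k+1}=x_k/(x_{k-1}x_{k+1})$ and $t_{k+2}=x_{k+1}^s/(x_kx_{k+2})$. Following the bottom row of the product, we find $D_1=x_{k_1-1}^s$ and
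\begin{equation}\label{level}
x_{k}D_{p+1}=x_{k+2}D_p+x_{k+1}^s\Big(1+\tau\sum_{q\le p}\frac{D_q}{x_{k_q-1}x_{k_q+1}}\Big).
\end{equation}
For $c=0$ these are the ordinary exchange relations for mutation at $k_1,\dots,k_{r-1}$ in turn. So $D_2,\dots,D_r$ are ordinary cluster variables, and they are irreducible.

By Proposition \ref{crit}(3), for every $c$ the same sequence of LP mutations replaces $x_{k_p}$ by $D_{p+1}$. We reach the cluster $C\cup\{M_{w_0\omega_i}\}$, where $C$ consists of $D_2,\dots,D_r$ and the $x_k$ with $i_k=j$. The other word gives $C'\cup\{M_{w_0\omega_i}\}$. Both $C$ and $C'$ contain $Z=D_r$.

\emph{Step 3: comparison with ordinary mutations.} Let $\Delta$ be the ordinary minor $\Delta_{\omega_i,w_0\omega_i}$. The ordinary clusters $C\cup\{\Delta\}$ and $C'\cup\{\Delta\}$ are joined by mutations that keep $Z$. We claim that $\Delta$ appears in none of the exchange relations along this path.

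Let $\partial$ be the derivation given by left translation by $\exp(ae_i)$. It annihilates $C$, and $\partial\Delta=Z$. Suppose it annihilates the current variables other than $\Delta$. Write the next relation as $yy'=P_1\Delta^d+P_2$, with monomials $P_1,P_2$ in the remaining variables. Then $y\,\partial y'=dP_1\Delta^{d-1}Z$. Since $y$ is irreducible and differs from the other variables, $d=0$ and $\partial y'=0$. The claim follows by induction.

By Proposition \ref{crit}(3), the same relations are LP mutations leading from $C\cup\{M_{w_0\omega_i}\}$ to $C'\cup\{M_{w_0\omega_i}\}$. This settles rank two.

\emph{Step 4: arbitrary rank.} Let the move occupy the positions $b+1,\dots,b+m$, and call the first $m-2$ of them inner. Let $R'$ be the localization of $R$ at all variables except the inner ones. Let $R^\circ$ be the ring of rank two with its frozen variables inverted, viewed inside $\C(t_{b+1},\dots,t_{b+m})$.

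By \eqref{t}, the $k$-th variable of rank two is $x_{b+k}$ times a Laurent monomial in $x_1,\dots,x_b$. The inner Kirchhoff sums are the same in both settings. By Proposition \ref{crit}(1), each of $R'$ and $R^\circ$ is an intersection, over the inner $k$, of the ring generated by $x_k$ and $K_k/x_k^2$ over the Laurent ring in its other variables. Therefore
\[
R'=R^\circ[x_l^{\pm1}:\ l\le b\text{ or }l>b+m].
\]
So each mutable cluster variable of rank two is an irreducible element of $R$ times a Laurent monomial in the non-inner variables. By Proposition \ref{crit}(3), the sequence of mutations found above lifts to $\Sigma(\bi)$. By Proposition \ref{braid} and \eqref{t}, the final variables agree with the minors of the new word up to such monomials. Both are irreducible in $R$, so they are proportional.
\end{proof}

\section{Electrical varieties of the longest element}
In this section $\mathfrak g$ is finite-dimensional. The group $E$ is then closed in $G$. Lemma \ref{univ} and the Peter--Weyl theorem give $\C[E\backslash G]\cong\bigoplus_\lambda V(\lambda)$. Thus $E\backslash G$ is a model space, as in \cite{Zh}. For $c=0$ it is the base affine space.

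Take a reduced word of $w_0$, and put $g_0=g$ and $z=0$ in Section 3. Then $x_k=M_{w_k\omega_{i_k}}(g)$. Add the functions $M_i(g)$ as frozen variables, and define $F_k$ from \eqref{K} as before.

\begin{theorem}\label{model}
This is an LP seed, and its upper LP algebra is $\C[E\backslash G]$. No frozen variables need to be inverted.
\end{theorem}
\begin{proof}
Put $R=\C[E\backslash G]$. The ring $\C[G]$ is factorial with constant units, and $E$ is generated by unipotent one-parameter subgroups. So $R$ is factorial with constant units. By \eqref{cartan}, $R$ is generated by the copies of the $V_i$.

A factor of $M_i$ in $R$ is a highest vector, so $M_i$ is irreducible. The variables of the seed are right translates of the $M_i$ and have distinct weights. This gives (a). Condition (d) follows from Proposition \ref{kirch}. The $F_k$ are irreducible as in Theorem \ref{main}.

By Theorem \ref{ansatz}(2) and (4), inverting all the $M_i$ turns $R$ into $\C[B]$. Write a point of $B$ as $hn$, and use the coordinates $h^{\omega_i}$ and $z_k$ of \eqref{schubert}. Then \eqref{tri} holds with $g_0=h$. It shows that every element of $R$ is a Laurent polynomial in the seed, with no $M_{w_0\omega_i}$ in its denominator. It also shows that the form in (c) has no zeros or poles on this open set.

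Right translation by $\dot w_0$ turns our variables, up to sign, into those of the reversed word, and it exchanges the two families of frozen variables. So the same two statements hold with $M_i$ and $M_{w_0\omega_i}$ exchanged. This gives (b). The two open sets cover $\Spec R$ up to codimension two, which gives (c). Now apply Proposition \ref{crit}.
\end{proof}

For $N=N_{w_0}$, the word ``upper'' can be dropped from Theorem \ref{main} in most types.

\begin{theorem}\label{gen}
In types $A_n$, $B_n$, $C_n$, $D_n$, $E_6$ and $E_7$, the ring $\C[N]$ is generated by the cluster variables, frozen ones included, of the seed $\Sigma(\bi)$ of any reduced word of $w_0$.
\end{theorem}
\begin{proof}
By Theorem \ref{equiv}, every nonconstant minor $M_{v\omega_i}$ on $N$ is a cluster variable. Grade $\C[N]$ by height. The leading term of $M_{v\omega_i}$ is the ordinary flag minor, so it suffices to show that these generate $\C[N]$.

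In the listed types, each positive root $\beta$ contains, with coefficient one, a simple root $\alpha_i$ of the same length. In the simply-laced cases, use a node of coefficient one in the highest root of the support of $\beta$. In types $B_n$ and $C_n$, use $\alpha_a$ for $\epsilon_a\pm\epsilon_b$ with $a<b$, and $\alpha_n$ for the other roots.

Roots of equal length with the same nonzero coefficient of $\alpha_i$ are conjugate under the stabilizer of $\omega_i$ \cite[Lemma 1]{ABS}. So $\beta=v\alpha_i$ with $v\omega_i=\omega_i$. The flag minor of weight $vs_i\omega_i=\omega_i-\beta$ is homogeneous, and its linear part is a nonzero multiple of the root coordinate of $\beta$. Such functions, one for each $\beta$, generate $\C[N]$.
\end{proof}

\section{Further developments}
Outside the cases of Theorem \ref{gen}, we have not determined when the cluster variables generate the upper LP algebra. The known sequences of ordinary mutations do not deform directly, because $F_k$ can involve variables that are absent from its binomial.

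Our parameters $\tau_{ij}$ come from parameters at the vertices of the Dynkin diagram. The sums \eqref{K} make sense for independent parameters on the edges, and it is natural to ask whether Theorem \ref{main} holds in that generality.

Finally, Theorem \ref{model} places a common set of cluster variables inside $\bigoplus_\lambda V(\lambda)$ for each $c$. It would be interesting to compare their monomials with the dual canonical basis.

\begin{thebibliography}{BFZ2}
\bibitem[ABS]{ABS} H. Azad, M. Barry, G. Seitz, On the structure of parabolic subgroups, Comm. Algebra 18 (1990).
\bibitem[ALT]{ALT} J. Alman, C. Lian, B. Tran, Circular planar electrical networks: posets and positivity, J. Combin. Theory Ser. A 132 (2015).
\bibitem[BFZ1]{BFZ1} A. Berenstein, S. Fomin, A. Zelevinsky, Parametrizations of canonical bases and totally positive matrices, Adv. Math. 122 (1996).
\bibitem[BFZ2]{BFZ2} A. Berenstein, S. Fomin, A. Zelevinsky, Cluster algebras III: upper bounds and double Bruhat cells, Duke Math. J. 126 (2005).
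\bibitem[BGG]{BGG} A. Berenstein, A. Gainutdinov, V. Gorbounov, Generalized electrical Lie algebras, Adv. Math. 478 (2025); arXiv:2405.02956.
\bibitem[BGK]{BGK} B. Bychkov, L. Guterman, A. Kazakov, Electrical networks, Grassmannians, and cluster algebras, arXiv:2607.09975.
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, Total positivity in Schubert varieties, Comment. Math. Helv. 72 (1997).
\bibitem[CL]{CL} P. Cao, F. Li, The enough $g$-pairs property and denominator vectors of cluster algebras, Math. Ann. 377 (2020).
\bibitem[FG]{FG} V. Fock, A. Goncharov, Cluster $\mathcal X$-varieties, amalgamation, and Poisson--Lie groups, Progr. Math. 253 (2006).
\bibitem[FP]{FP} S. Fomin, P. Pylyavskyy, Tensor diagrams and cluster algebras, Adv. Math. 300 (2016).
\bibitem[Fr]{Fr} L. Francone, Generalised spherical minors and their relations, arXiv:2407.15114.
\bibitem[Ge]{Ge} T. George, The twist for electrical networks and the inverse problem, Int. Math. Res. Not. (2024).
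\bibitem[GK]{GK} A. Goncharov, R. Kenyon, Dimers and cluster integrable systems, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[GLS1]{GLS1} C. Geiss, B. Leclerc, J. Schr\"oer, Kac--Moody groups and cluster algebras, Adv. Math. 228 (2011).
\bibitem[GLS2]{GLS2} C. Geiss, B. Leclerc, J. Schr\"oer, Factorial cluster algebras, Doc. Math. 18 (2013).
\bibitem[GT]{GT} V. Gorbounov, D. Talalaev, Electrical varieties as vertex integrable statistical models, J. Phys. A 53 (2020); arXiv:1905.03522.
\bibitem[GY]{GY} K. Goodearl, M. Yakimov, Cluster algebra structures on Poisson nilpotent algebras, Mem. Amer. Math. Soc. (2023); arXiv:1801.01963.
\bibitem[HS]{HS} A. Henriques, D. Speyer, The multidimensional cube recurrence, Adv. Math. 223 (2010).
\bibitem[Ka]{Ka} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge Univ. Press, 1990.
\bibitem[Ku]{Ku} S. Kumar, Kac--Moody groups, their flag varieties and representation theory, Birkh\"auser, 2002.
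\bibitem[KW]{KW} R. Kenyon, D. Wilson, The space of circular planar electrical networks, SIAM J. Discrete Math. 31 (2017).
\bibitem[LP1]{LP1} T. Lam, P. Pylyavskyy, Electrical networks and Lie theory, Algebra Number Theory 9 (2015).
\bibitem[LP2]{LP2} T. Lam, P. Pylyavskyy, Laurent phenomenon algebras, Camb. J. Math. 4 (2016).
\bibitem[Lu]{Lu} G. Lusztig, Total positivity in reductive groups, Progr. Math. 123 (1994).
\bibitem[Su]{Su} Y. Su, Electrical Lie algebra of classical types, preprint, 2014.
\bibitem[SW]{SW} L. Shen, D. Weng, Cluster structures on double Bott--Samelson cells, Forum Math. Sigma 9 (2021).
\bibitem[Zh]{Zh} Z. Zhou, Generalized electrical Lie algebras and model wonderful varieties, arXiv:2612.07548.
\end{thebibliography}
\end{document}
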